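# Deciding Epistemic Logic of Friendship with Common Knowledge via Token Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the full Epistemic Logic of Friendship of Seligman, Liu and Girard, with common knowledge and dynamic operators, can be axiomatized. The answer depends on how far the agents see into their network. If they need know nothing about it, or know their own friends, or know the whole network, the logic is decidable. If they know it up to a fixed distance $r\ge 2$, the logic is not recursively axiomatizable. The same division holds over finite networks, and in each case we find the exact complexity of the underlying propositional dynamic logic. The decision procedures come from one game, in which finiteness becomes a condition on the movement of tokens. The game also decides satisfiability over finite domains for the standard equality-free monodic fragments of first-order dynamic logic and common knowledge logic.

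## 1 Introduction

Epistemic Logic of Friendship (**EFL**) [19, 20] evaluates a formula at a pair of a state and an agent. It has modalities for "I know", "all my friends" and "everyone", and nominals that name agents. Sano [18] axiomatized a static fragment and left its decidability open. Balbiani and Fernández González [2] simplified his completeness proof and extended it. One aim of that work is to axiomatize the dynamic logic of [20]. However, the recursion axioms for the dynamic operators [9] lead into propositional dynamic logic (PDL) over the three modalities, and common knowledge also needs this larger language. Moreover, agents in a real network know something about its shape. Following Baltag, Christoff, Rendsvig and Smets [3], we measure this knowledge by their *sight*. Agents of sight 1 know who their friends are, agents of sight 2 also know who their friends' friends are, and so on. At sight $\infty$ the network is common knowledge. We determine the complexity of the PDL language for every sight (Table 1).

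**Table 1.** Satisfiability for **EFL** with all PDL programs. Each problem is complete for the class shown.

| Sight | All networks | Finite networks |
|---|---|---|
| $0$ or $1$ | EXPTIME | EXPTIME |
| $2\le r<\infty$ | $\Sigma^1_1$ | $\Sigma^0_1$ |
| $\infty$ | 2EXPTIME | 2EXPTIME |

The main difficulty lies in finite networks. At sights $1$ and $\infty$ some formulas have only infinite models, so no filtration argument can work. We instead regard one dimension of a model as a set of tokens moving along the other, and ask whether finitely many tokens suffice. Three lines of earlier work are close to ours. First, the combinatorics of tokens is due to Bertrand, Dewaskar, Genest, Gimbert and Godbole [4], who developed it for controlling populations of automata. Lemmas 2, 3 and 5 adapt their finite capacity condition, tracking lists and even splitting. We include proofs because our games differ from theirs. Second, a commonly known network gives a dependent product in the sense of [17]. Our treatment of it over *arbitrary* networks follows the quasimodel method [8] and the 2EXPTIME-completeness proof of Artale, Lutz and Toman [1] for an S5 description logic with rigid roles. Our lower bound has to do without an accessibility relation shared by all agents. Third, monodic fragments with iteration or common knowledge are known to be decidable over arbitrary domains [21, 22], and over finite domains when the frame is linear time [16]. We know of no earlier decision procedure for finite domains with iteration over branching frames.

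Section 2 fixes the language and its models. Section 3 introduces the game and solves it (Lemma 4). Section 4 treats commonly known networks (Theorems 1 and 2), and Section 5 treats sights 0 and 1 (Theorem 3). Section 6 proves undecidability for every other sight (Theorem 4) and collects the results (Corollary 1). Section 7 extends the method to first-order modal logic (Theorem 5). Section 8 lists some remaining questions.

## 2 Syntax and Two-dimensional Semantics with Sight

The formulas and programs of our language $\mathcal L$ are those of [20]:
$$\varphi::= n\mid p\mid\bot\mid\varphi\to\varphi\mid[\pi]\varphi,\qquad \pi::=\mathsf K\mid\mathsf F\mid\mathsf A\mid\varphi?\mid\pi;\pi\mid\pi\cup\pi\mid\pi^*,$$
where $n$ is an agent nominal and $p$ is a propositional variable. We put $\langle\pi\rangle\varphi:=\neg[\pi]\neg\varphi$ and $@_n\varphi:=[\mathsf A](n\to\varphi)$. The *static fragment* of [18] has only the operators $[\mathsf K]$, $[\mathsf F]$ and $@_n$. Some readings are:

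- $[\mathsf K][\mathsf F]p$: "I know that all my friends are $p$."
- $[\mathsf A]\langle\mathsf F\rangle n$: "everyone is a friend of $n$."
- $[(\mathsf A;\theta?;\mathsf K)^*]@_np$: "it is common knowledge among the agents who are $\theta$ that $n$ is $p$."

A *model* is a tuple $(W,A,(\sim_a)_{a\in A},(\asymp_w)_{w\in W},V)$. Here $W$ and $A$ are non-empty sets of states and agents. Each $\sim_a$ is an equivalence relation on $W$, and each *network* $\asymp_w$ is an irreflexive symmetric relation on $A$. The valuation $V$ assigns subsets of $W\times A$ to variables and nominals, with $V(n)=W\times\{\underline n\}$ for some agent $\underline n$. Agents need not have names. The atomic programs relate *points* of $W\times A$:
$$(w,a)\,\mathsf K\,(v,a)\text{ iff }w\sim_a v,\qquad (w,a)\,\mathsf F\,(w,b)\text{ iff }a\asymp_w b,\qquad (w,a)\,\mathsf A\,(w,b)\text{ always}.$$
The rest of the semantics is that of PDL.

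**Definition 1 (Sight).** A model has *sight* $r\in\mathbb N$ if, whenever $w\sim_a v$, every agent at distance less than $r$ from $a$ in $\asymp_w$ has the same friends in $w$ and in $v$. It has *sight* $\infty$ if $\asymp_w$ does not depend on $w$. We write $\mathbb M_r$ for the class of models of sight $r$, and $\mathbb M_r^{\rm fin}$ for those among them with finitely many agents.

Thus $\mathbb M_0$ is the class of all models. The notion of sight in [3] also covers the behaviour of nearby agents, and we keep only its part about the network.

**Example 1.** Let $n\lhd m$ abbreviate $[\mathsf A](\langle\mathsf F\rangle n\to\langle\mathsf F\rangle m)\land\langle\mathsf A\rangle(\langle\mathsf F\rangle m\land\neg\langle\mathsf F\rangle n)$. It says that the friends of $n$ form a proper subset of the friends of $m$. At sight 1, the formula
$$n\lhd m\ \land\ [(\mathsf A;\mathsf K)^*]\big((n\lhd m\to @_m\langle\mathsf K\rangle\, m\lhd n)\land(m\lhd n\to @_n\langle\mathsf K\rangle\, n\lhd m)\big)$$
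asks for an infinite, strictly increasing chain of sets of agents. It is satisfiable in $\mathbb M_1$ but not in $\mathbb M_1^{\rm fin}$.

Fix a formula $\varphi$ and a finite non-empty set $N$ of nominals that includes those of $\varphi$. Let $\Sigma$ be the Fischer–Ladner closure [7] of $\varphi$, $[\top?]\bot$ and the formulas $\langle\mathsf A\rangle n$ for $n\in N$. It has polynomial size and is closed under subformulas, including tests. A *type* is a set $t\subseteq\Sigma$ that respects $\bot$, $\to$ and the equivalences
$$[\chi?]\psi\leftrightarrow(\chi\to\psi),\qquad[\pi;\pi']\psi\leftrightarrow[\pi][\pi']\psi,$$
$$[\pi\cup\pi']\psi\leftrightarrow[\pi]\psi\land[\pi']\psi,\qquad[\pi^*]\psi\leftrightarrow\psi\land[\pi][\pi^*]\psi .$$
The formulas of $\Sigma$ true at $(w,a)$ form a type $\mathrm{tp}(w,a)$. A *$\rho$-box* is a formula of the form $[\rho]\psi$.

Let $\tau$ assign a type to each point of a Kripke structure. A *$\tau$-path for $\pi$* is a path that executes $\pi$, where a test $\chi?$ succeeds at $x$ iff $\chi\in\tau(x)$. We call $\tau$

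- *coherent* if $[\rho]\psi\in\tau(x)$ and $x\,\rho\,y$ imply $\psi\in\tau(y)$, for atomic $\rho$;
- *fulfilling* if, whenever $[\pi]\psi\in\Sigma\setminus\tau(x)$, some $\tau$-path for $\pi$ leads from $x$ to a point $y$ with $\psi\notin\tau(y)$.

**Lemma 1.** *Let $\tau$ be coherent and fulfilling. For $[\pi]\psi\in\Sigma$, we have $[\pi]\psi\in\tau(x)$ iff $\psi\in\tau(y)$ for every $\tau$-path for $\pi$ from $x$ to $y$. If $\tau$ also agrees with the valuation on variables and nominals, then $\tau(x)$ is the set of formulas of $\Sigma$ true at $x$.*

*Proof.* From right to left, the equivalence is fulfilment. From left to right, use induction on $\pi$: coherence gives the atomic case, and the definition of a type gives the others. The last claim follows by induction on the length of a formula, as $\psi$ and the tests of $\pi$ are shorter than $[\pi]\psi$. ∎

A *profile* is a pair $s=(t,g)$ of a type $t$ and a family $g=(t_n)_{n\in N}$ of types such that $n\in t_n$ and, for each $u$ among $t$ and the $t_n$:

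- $u$ has the same $\mathsf A$-boxes as $t$;
- if $[\mathsf K]\psi\in u$ or $[\mathsf A]\psi\in u$, then $\psi\in u$;
- if $m\in u$ for a nominal $m$, then $u=t_m$.

We write $\psi\in s$ for $\psi\in t$, and we put $g(s):=g$ and $g[n]:=(t_n,g)$. A profile is *named* if it contains a nominal $n$, and it then equals $g[n]$. Every profile contains $\langle\mathsf A\rangle n$. Two profiles are *compatible*, written $s\smile s'$, if $g(s)=g(s')$, they share no nominal, and $\psi$ belongs to either one whenever $[\mathsf F]\psi$ belongs to the other.

Each point of a model has the profile $\mathrm{pr}(w,a):=(\mathrm{tp}(w,a),(\mathrm{tp}(w,\underline n))_{n\in N})$, and friends have compatible profiles. The number $\kappa$ of profiles is at most exponential in a polynomial of $|\varphi|$.

## 3 Token Games

Fix a finite non-empty set $Q$. A *transfer* from $X\subseteq Q$ to $Y\subseteq Q$ is a relation with domain $X$ and range $Y$. A *stream* is a sequence $E_0,E_1,\ldots$ in which $E_j$ is a transfer from $X_j$ to $X_{j+1}$. For $i\le j$, let $E_{i,j}$ be the composite of $E_i,\ldots,E_{j-1}$, which is the identity if $i=j$. The *$i$-ancestors* of $y\in X_j$ are the $x\in X_i$ with $x\,E_{i,j}\,y$.

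**Definition 2 (Tameness).** An index $i$ *leaks* at step $j\ge i$ if there is $(y,z)\in E_j$ such that $y$ and $z$ have different sets of $i$-ancestors. A stream is *tame* if every index leaks only finitely often.

A *flow* of a set $D$ of tokens along a finite or infinite stream is a sequence of maps $\alpha_j:D\to X_j$ with $(\alpha_j(d),\alpha_{j+1}(d))\in E_j$ for all $d$. A pair $(x,y)\in E_j$ *carries* the tokens that move from $x$ to $y$ at step $j$. A flow of finitely many tokens is *$c$-fair* if each pair $(x,y)$ always carries at least $\lfloor m/c\rfloor$ tokens, where $m$ is the current number of tokens on $x$.

**Lemma 2.** *If finitely many tokens flow along a stream so that every pair of every transfer carries a token, then the stream is tame.*

*Proof.* Fix $i$. For each $x\in X_i$, count the tokens whose current position has $x$ as an $i$-ancestor. No count ever decreases, and each leak of $i$ increases one of them. So $i$ leaks at most $|Q|\cdot|D|$ times. ∎

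**Lemma 3.** *Tame streams are recognized by a deterministic Streett automaton with $2^{O(|Q|^3)}$ states and $|Q|$ pairs.*

*Proof.* Let $P_{i,j}$ partition $X_j$ according to sets of $i$-ancestors. Then $i$ leaks at step $j$ iff some element has $E_j$-predecessors in two blocks of $P_{i,j}$. We use two consequences.

(a) If $i\le i'\le j$, then $P_{i',j}$ refines $P_{i,j}$. So if $i$ leaks at step $j$, then $i'$ does too.

(b) If $P_{i,j}=P_{i',j}$ and $i$ does not leak at step $j$, then neither does $i'$, and $P_{i,j+1}=P_{i',j+1}$. Indeed, both new partitions classify an element by the block containing its predecessors.

At time $j$ the automaton stores a list of relations $E_{i_1,j},\ldots,E_{i_k,j}$, where $i_1<\cdots<i_k$ and the partitions are distinct. By (a), $k\le|Q|$. It starts with the single entry $E_{0,0}$. On reading $E_j$, it composes each entry with $E_j$, appends $E_{j+1,j+1}$, and deletes every entry whose partition equals that of an earlier entry. It accepts if, for each $\ell\le|Q|$, the following holds: if the $\ell$-th entry leaks infinitely often, then infinitely often one of the first $\ell$ entries is deleted.

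If the stream is rejected, then for some $\ell$ the $\ell$-th entry eventually belongs to a fixed index that leaks infinitely often. So the stream is not tame.

Suppose the stream is accepted. Index $0$ is never deleted, and at most $|Q|$ indices are never deleted. Let $i^*$ be the largest of them. From some time on, these indices form the first $\ell$ entries, and by acceptance $i^*$ eventually stops leaking. After that, each index that stands in position $\ell+1$ is eventually deleted. By (a), its partition then equals that of $i^*$, so by (b) it never leaks again. Hence infinitely many indices leak only finitely often. By (a), all indices do. ∎

**Definition 3 (Games).** An *arena* consists of:

- a finite set of *places* $P$, each with a type $t(P)$ and a *support* $X(P)\subseteq Q$;
- an equivalence relation $\approx$ on places that preserves supports;
- a set of *moves* from places $P$ to places $P'$, each labelled by an atomic program and a transfer from $X(P)$ to $X(P')$.

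For each $[\pi]\psi\in\Sigma$, fix a nondeterministic automaton of polynomial size, without empty transitions, for the regular expression $\pi$. Its letters are atomic programs and tests.

Two players, Spoiler and Builder, play in rounds from a given place. At the start of a round at $P$, Spoiler may *set a task*, and he must do so if none is pending. To do this he chooses $P'\approx P$ and $[\pi]\psi\in\Sigma\setminus t(P')$. The play passes to $P'$, any old task is dropped, and the automaton for $\pi$ is started. (The formula $[\top?]\bot$ is always available.) Builder then does one of the following, and loses if she cannot.

1. She *discharges* the task. This requires that the automaton is in a final state and $\psi$ is not in the current type.
2. She takes a transition $\chi?$ of the automaton, where $\chi$ is in the current type.
3. She takes a transition $\rho$ of the automaton, together with a $\rho$-move from the current place.

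The transfer of the round is that of the move in case 3, and the identity otherwise. Builder wins an infinite play of the *plain game* if Spoiler sets infinitely many tasks. In the *tame game*, the stream of transfers must also be tame.

So a winning strategy for Builder discharges every task that Spoiler does not interrupt.

**Lemma 4.** *For an arena with $m$ places and moves, the winner of either game can be found in time $(m\cdot|\varphi|\cdot2^{|Q|^3})^{O(|Q|)}$. If Builder wins, she wins with finite memory.*

*Proof.* The product of the game with the automaton of Lemma 3 is a Streett game with $|Q|+1$ pairs. A Streett game with $v$ vertices and $k$ pairs can be solved in time $(vk)^{O(k)}$, and its winner has a finite-memory winning strategy [6, 11]. ∎

**Lemma 5 (Supply lemma).** *Let $\sigma$ be a finite-memory winning strategy for Builder in the tame game, and let $c,L\ge1$. There is $M\ge L$ with the following property. If a $c$-fair flow along a finite $\sigma$-play starts with at least $M$ tokens on each element of the first support, then it ends with at least $L$ tokens on each element of the last support.*

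*Proof.* Consider a $\sigma$-play with transfers $E_0,\ldots,E_{e-1}$, and let $y\in X_e$. Let $S_j\ne\emptyset$ be the set of $j$-ancestors of $y$. Call $j$ an *exit* if some pair of $E_j$ leads from $S_j$ to an element outside $S_{j+1}$. Let $B$ be $2^{|Q|}$ times the number of combinations of a game position and a memory state. We claim that there are at most $B$ exits.

Otherwise there are exits $j<j'$ with the same position and memory, and with $S_j=S_{j'}=:S$. Put $R:=E_{j,j'}$ and $T:=X_j\setminus S$. Then $R^{-1}(S)=S$, and hence $R(T)\subseteq T$. So the sets $R^k(T)$ decrease, and they are constant for $k\ge|Q|$. Since $j$ is an exit, there are $x\in S$ and $x'\in T$ with $x\,R\,x'$.

Spoiler can repeat rounds $j,\ldots,j'-1$ forever. The resulting stream is tame, so $j$ no longer leaks after some number $k$ of repetitions. At that time all $j$-ancestors of $x$ lie in $S$. From then on, every descendant of $x$ has exactly these $j$-ancestors. Take $z\in R^{|Q|}(\{x'\})$. After $k+1+|Q|$ repetitions, $z$ is a descendant of $x$. But $z\in R^{|Q|}(T)=R^{k+1+|Q|}(T)$, so it has a $j$-ancestor in $T$. This contradiction proves the claim.

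Let $m_j$ be the number of tokens on $S_j$ at time $j$. If $j$ is not an exit, then $m_{j+1}\ge m_j$. In any case, some element of $S_j$ holds at least $m_j/|Q|$ tokens and has a pair into $S_{j+1}$, so $m_{j+1}\ge\lfloor m_j/(c|Q|)\rfloor$. Hence $M:=L(c|Q|)^B$ suffices. ∎

In each application Builder will be able to *follow a model*. She keeps track of a point whose type is that of the current place. When Spoiler sets a task $[\pi]\psi$, she fixes a $\pi$-path from that point to a point refuting $\psi$, and she walks along it. This wins the plain game, provided each step in the model is matched by a move in the arena.

## 4 Epistemic Logic of Friendship with a Commonly Known Network

In this section the tokens are states. Let $Q$ be the set of profiles. A *cloud* is a non-empty set of profiles that all contain the same nominals. The places are the pairs $(X,s)$ of a cloud $X$ and a profile $s\in X$. Such a place has support $X$ and the type of $s$, and $\approx$ relates places with the same cloud. The moves are:

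- a $\mathsf K$-move from $(X,s)$ to $(X,s')$ with the identity transfer, if $s$ and $s'$ have the same $\mathsf K$-boxes;
- an $\mathsf A$-move from $(X,s)$ to $(X',s')$ with transfer $E\ni(s,s')$, if $g(x)=g(x')$ for all $(x,x')\in E$;
- an $\mathsf F$-move from $(X,s)$ to $(X',s')$ with transfer $E\ni(s,s')$, if $x\smile x'$ for all $(x,x')\in E$.

**Theorem 1.** *The formula $\varphi$ is satisfiable in $\mathbb M_\infty$ iff Builder wins the plain game from a place whose type contains $\varphi$. The same holds for $\mathbb M_\infty^{\rm fin}$ and the tame game. Both satisfiability problems are in 2EXPTIME.*

*Proof.* Suppose that $\varphi$ is true at some point of a model of sight $\infty$. Builder follows the model, representing $(w,a)$ by the place $(X_a,\mathrm{pr}(w,a))$, where $X_a:=\{\mathrm{pr}(v,a)\mid v\in W\}$. When Spoiler selects another member of $X_a$, she changes $w$ accordingly. For an $\mathsf F$-step or $\mathsf A$-step from $a$ to $b$, she uses the transfer
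$$\{(\mathrm{pr}(v,a),\mathrm{pr}(v,b))\mid v\in W\}.$$
This is legal for an $\mathsf F$-step because $a$ and $b$ are friends in every state. If $A$ is finite, there are only finitely many functions $a\mapsto\mathrm{pr}(v,a)$ with $v\in W$. Take them as tokens, each placed on its value at the current agent. By Lemma 2 the stream is tame.

Conversely, let $\sigma$ be a finite-memory winning strategy from $(X_0,s_0)$, where $\varphi\in s_0$. In the tame case, take $M$ from Lemma 5 with $c=L=|Q|$. Let $W$ be a set of tokens, let $\alpha_0$ put $M$ of them on each element of $X_0$, and read "fair" as "$c$-fair". In the plain case, put countably infinitely many tokens on each element, and call a flow fair if every pair carries infinitely many tokens.

A *placement* is the last map $\alpha:W\to Q$ of a fair flow from $\alpha_0$ along a finite $\sigma$-play. It puts at least $|Q|$ tokens (in the plain case, infinitely many) on each element of the last support. Splitting the tokens on each element evenly therefore gives:

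$(*)$ If the next round has transfer $E$ and $(\alpha(w),s')\in E$, then the flow has a fair continuation that moves the token $w$ to $s'$.

All transfers preserve $g$, so $g_w:=g(\alpha(w))$ does not depend on $\alpha$. If $n\in\alpha(w)$ for one $w$, then $\alpha(w)=g_w[n]$ for all $w$, since supports are clouds. So there is at most one such placement for each $n$. There is at least one, because Spoiler can set the task $[\mathsf A]\neg n$. Call it $\underline n$.

The agents of our model are the placements $\underline n$ and two copies of every other placement. Distinct agents $\alpha,\beta$ are friends iff $\alpha(w)\smile\beta(w)$ for all $w\in W$. We put $w\sim_\alpha v$ iff $\alpha(w)$ and $\alpha(v)$ have the same $\mathsf K$-boxes, and we make $p$ true at $(w,\alpha)$ iff $p\in\alpha(w)$. This is a model of sight $\infty$, and it is finite in the tame case. Let $\tau(w,\alpha)$ be the type of $\alpha(w)$. Then $\tau$ is coherent and agrees with the valuation.

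For fulfilment, let $[\pi]\psi\in\Sigma\setminus\tau(w,\alpha)$. Take a play and a flow that end in $\alpha$. Let Spoiler select the profile $\alpha(w)$, set the task $[\pi]\psi$, and wait until it is discharged. We trace Builder's answer in the model, always staying at a point $(v,\beta)$ such that $\beta$ is the current placement and $\beta(v)$ is the current profile.

- At a $\mathsf K$-move to $s'$, we replace $v$ by a token on $s'$.
- At an $\mathsf F$-move or $\mathsf A$-move, we keep $v$ and obtain the next placement from $(*)$.

If an $\mathsf F$-move leaves the placement unchanged, then its profiles are compatible with themselves and hence unnamed, and we pass to its other copy. We obtain the required $\tau$-path. By Lemma 1, $\varphi$ is true at $(w,\alpha_0)$ whenever $\alpha_0(w)=s_0$.

The arena has size $2^{O(\kappa^2)}$, so Lemma 4 gives the complexity bound. ∎

**Theorem 2.** *Satisfiability in $\mathbb M_\infty$ and in $\mathbb M_\infty^{\rm fin}$ is 2EXPTIME-hard, already for the static fragment.*

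*Proof.* We reduce from acceptance by alternating Turing machines with exponential space [5]. We may assume the following normal form. Configurations are words of length $2^k$ over an alphabet $\Gamma$, with $k$ polynomial in the input, and all computations halt. Each non-halting configuration has two successors, numbered $b=0,1$. The symbol at a given address of successor $b$ is $\delta_b(\omega)$, where $\omega\in\Gamma^3$ is the *window* around that address in the old configuration.

Fix a nominal $o$ and call its friends *cells*. Then $@_o[\mathsf F]$ quantifies over cells. For any nominal $e$, the truth of $\langle\mathsf F\rangle e$ at an agent does not depend on the state. With polynomially many such formulas we give each cell the following state-independent data:

- a colour in $\mathbb Z_3$ and a $k$-bit address;
- a window and a branch bit;
- a mode, which is existential, universal or accepting.

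A *successor* of a cell is a friend that is a cell of the next colour. The operator "all successors satisfy $\chi$" is
$$[\mathsf S]\chi:=\bigwedge_{j\in\mathbb Z_3}\big(\mathit{col}_j\to[\mathsf F](\mathit{cell}\land \mathit{col}_{j+1}\to\chi)\big).$$
Static formulas of polynomial length express the following conditions.

1. Each cell has exactly one colour, window and mode. Its successors have the next address modulo $2^k$.
2. A cell that is not at the last address has a successor. All its successors have its bit and its mode, and their windows overlap its own, shifted by one. Windows at the two end addresses are blank on the outer side.
3. If the centre of a window carries a machine state, that state is not rejecting and the mode is its kind.
4. At the last address, an existential cell has a successor, and a universal cell has successors with both bits.
5. Some cell with address $0$ satisfies a variable $\mathit{init}$, which passes to successors until the last address. The centre of an $\mathit{init}$ cell is the symbol at its address in the initial configuration.

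Take variables $y_j$ for $j<k$, $d_\omega$ for $\omega\in\Gamma^3$, and $q$. Put $\mathit{match}:=\bigwedge_j(\mathit{adr}_j\leftrightarrow @_oy_j)$, where $\mathit{adr}_j$ is the $j$-th address bit. The last condition is that every cell satisfies
$$\langle\mathsf K\rangle\Big(q\land\mathit{match}\land\bigwedge_\omega(\mathit{win}_\omega\leftrightarrow @_od_\omega)\land @_o[\mathsf F](q\to[\mathsf S]\chi)\Big),$$
where
$$\chi:=(\neg\mathit{match}\to q)\land\bigwedge_{\omega,b}\big(\mathit{match}\land @_od_\omega\land\mathit{bit}_b\to\mathit{centre}_{\delta_b(\omega)}\big).$$

Suppose all conditions hold, and let $x$ be a cell with window $\omega$. In the state supplied by the last condition, $q$ spreads from $x$ along successors until the address of $x$ recurs. So each cell $2^k$ steps after $x$, with bit $b$, has centre $\delta_b(\omega)$. This conclusion does not depend on the state. Hence every path of successors from the initial cell spells out a computation, in blocks of length $2^k$, up to its first halting configuration. By conditions 3 and 4 and induction on the remaining running time, all these configurations lead to acceptance.

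Conversely, write out a finite accepting computation tree as a tree of cells, coloured by depth modulo 3. Add a separate agent for each nominal, with the friends required by the data. Take a state $w_0$ that interprets $\mathit{init}$, and a state $w_x$ for each cell $x$. Let every $\sim_a$ be universal. In $w_x$, the variables at $\underline o$ record the address and window of $x$, and $q$ holds at $x$ and at its descendants fewer than $2^k$ steps away. This finite model satisfies all the conditions at $w_0$. ∎

**Example 2.** In the same notation, say that there is a cell, and that every cell has one colour, has a successor, and satisfies
$$\langle\mathsf K\rangle\big(\neg q\land[\mathsf S]q\land @_o[\mathsf F](q\to[\mathsf S]q)\big).$$
This forbids cycles of successors. It is satisfiable in $\mathbb M_\infty$, on an infinite path of cells, but not in $\mathbb M_\infty^{\rm fin}$.

## 5 Epistemic Logic of Friendship with Sight at Most One

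Let $r\in\{0,1\}$. The tokens are now the unnamed agents. When a named agent of sight 1 considers another state, she keeps her friends, so the game must record which tokens those are.

Put $\nu:=\bigwedge_{n\in N}\neg n$. An *anchor* is a member of $N\cup\{\star\}$. Put $\beta_n:=\langle\mathsf F\rangle n$ and $\beta_\star:=\bot$. Let $Q:=\{+,-\}$, and let $+\chi$ and $-\chi$ stand for $\chi$ and $\neg\chi$. We add to $\Sigma$ the formula $\langle\mathsf F\rangle\nu$ and all formulas $\langle\mathsf A\rangle(\nu\land\pm\beta_i\land\pm\beta_j)$ for anchors $i,j$, and we take the closure again. It still has polynomial size. The truth values of these $\mathsf A$-formulas in a profile depend only on $g$, so we may define
$$E^g_{ij}:=\{(x,y)\mid\langle\mathsf A\rangle(\nu\land x\beta_i\land y\beta_j)\text{ holds in }g\},\qquad X^g_i:=\{x\mid(x,x)\in E^g_{ii}\}.$$
If $r=1$ and $s$ is named, let $j(s)$ be the first nominal in $s$, in some fixed order. Otherwise let $j(s):=\star$.

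The places are the pairs $(s,i)$ of a profile and an anchor, with the type of $s$ and the support $X_i^{g(s)}$. The relation $\approx$ is equality. Write $g=g(s)$, $g'=g(s')$ and $j=j(s)$. There is an $\mathsf A$-move from $(s,i)$ to $(s',i)$ if $g=g'$, and an $\mathsf F$-move if $s\smile s'$. Both have the identity transfer. There is a $\mathsf K$-move from $(s,i)$ to $(s',j)$, with transfer $E^g_{ij}$, if:

- $E^g_{ij}$ is a transfer from $X^g_i$ to $X^{g'}_j$;
- $s$ and $s'$ have the same $\mathsf K$-boxes and the same nominals;
- $g[n]$ and $g'[n]$ have the same nominals, for every $n$;
- in case $r=1$, $s$ and $s'$ agree on $\langle\mathsf F\rangle\nu$ and on every $\langle\mathsf F\rangle n$.

**Lemma 6.** *The formula $\varphi$ is satisfiable in $\mathbb M_r$ iff Builder wins the plain game from a place $(s_0,\star)$ with $\varphi\in s_0$. The same holds for $\mathbb M_r^{\rm fin}$ and the tame game.*

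*Proof.* Given a model, Builder follows it, representing $(w,a)$ by $\mathrm{pr}(w,a)$ and the current anchor $i$. The tokens are the agents with no name in $N$. A token $d$ is on $+$ iff $\beta_i$ is true at $(w,d)$. Consider a $\mathsf K$-step from $(w,a)$ to $(v,a)$ with new anchor $j$. The formula $\beta_j$ has the same value at $(w,d)$ and $(v,d)$, either because $j=\star$, or because $r=1$ and $a=\underline j$. So the tokens use exactly the pairs of $E^g_{ij}$, and the move is legal. If $A$ is finite, Lemma 2 gives tameness.

Conversely, let $\sigma$ be a finite-memory winning strategy. We treat the tame game first. For a finite $\sigma$-play $\eta$ ending at $(s,i)$, let $\Pi(\eta)$ be the set of profiles reached by $\sigma$-continuations of $\eta$ without $\mathsf K$-moves, including $s$. They all have the same $g$. Since Builder can answer every task $[\mathsf A]\neg\chi$ or $[\mathsf F]\neg\chi$ that Spoiler may set, we have:

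- every $g[n]$ is in $\Pi(\eta)$;
- $E^g_{ij}$ is the set of pairs of signs that $\beta_i,\beta_j$ take in the unnamed members of $\Pi(\eta)$;
- for $u\in\Pi(\eta)$, we have $\langle\mathsf F\rangle n\in u$ iff $u\smile g[n]$;
- for $u\in\Pi(\eta)$, we have $\langle\mathsf F\rangle\nu\in u$ iff $u$ is compatible with an unnamed member of $\Pi(\eta)$.

*The agents.* Take an agent $\underline n$ for each $n\in N$, with $\underline n=\underline m$ iff $m\in g[n]$. No move changes this condition. Add a set $D$ of tokens. If the first support is empty, then all supports are empty. We then take $D=\emptyset$, and every requirement below on $D$ is void. Otherwise let $|D|=M$, where $M$ comes from Lemma 5 with $c:=4\kappa$ and $L:=c(4\kappa+4)$.

*The states.* A *chart* for $\eta$ consists of a network, a labelling $\lambda$ of the agents by members of $\Pi(\eta)$, and a $c$-fair flow of $D$ along $\eta$. With $i$ the last anchor of $\eta$, we require:

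**(C1)** $\lambda(\underline n)=g[n]$. Each token has an unnamed label, and the flow leaves it on the sign of $\beta_i$ in that label. Each unnamed $u\in\Pi(\eta)$ labels at least $\lfloor m/c\rfloor$ tokens, where $m$ is the number of tokens on the sign of $\beta_i$ in $u$.

**(C2)** Friends have compatible labels. If $\lambda(a)\smile u\in\Pi(\eta)$, then $a$ has a friend labelled $u$.

**(C3)** For each token, the number of its friends in $D$ is either $0$ or between $\kappa$ and $|D|/2$.

By Lemma 5, $m\ge L$ in (C1), so every member of $\Pi(\eta)$ occurs as a label. By (C2), $a$ is a friend of $\underline n$ iff $\langle\mathsf F\rangle n\in\lambda(a)$.

Suppose a labelling uses every unnamed member of $\Pi(\eta)$ at least $4\kappa$ times. Its *standard network* is defined as follows. Split the tokens with each label as evenly as possible into parts $0,1,2,3$. Join two tokens if their labels are compatible and their parts are $0$ and $1$, or $2$ and $3$. Join each named agent to all agents with compatible labels. Then (C2) holds, and each token has either no friend in $D$ or between $\kappa$ and $|D|/4+\kappa$ of them. Since $|D|\ge4\kappa+4$, this gives (C3). In particular, distributing $D$ evenly over the unnamed labels gives a chart for the empty play.

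*Extension.* Let a chart for $\eta$ be given. Let $\eta'$ continue $\eta$ by rounds without $\mathsf K$-moves, followed by a $\mathsf K$-move from $(s,i)$ to $(s',j)$. Let $\lambda(a)=s$. We construct a chart for $\eta'$ in which $a$ has label $s'$ and, if $r=1$, the same friends as before.

At the last step of $\eta'$, move each token $d$ to the sign of $\beta_j$ in $\lambda(d)$. This is $c$-fair by (C1). By Lemma 5, each sign in $X_j^{g'}$ receives at least $L$ tokens. There are three cases.

- *$j$ is a nominal.* Then $a=\underline j$ and $s'=g'[j]$. Distribute the tokens on each sign evenly over the unnamed members of $\Pi(\eta')$ in which $\beta_j$ has that sign, and take the standard network. In both charts the friends of $a$ in $D$ are the tokens on $+$. Its named friends are also unchanged, since $s$ and $s'$ agree on each $\langle\mathsf F\rangle n$.

- *$r=0$.* Distribute $D$ evenly over the unnamed members of $\Pi(\eta')$, giving $a$ the label $s'$ if $a\in D$, and take the standard network. If $a$ is named, its label is $s'$ automatically.

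- *$r=1$ and $a\in D$.* Let $U$ be the set of friends of $a$ in $D$. Then $U\ne\emptyset$ iff $\langle\mathsf F\rangle\nu\in s$, iff $\langle\mathsf F\rangle\nu\in s'$. Label $a$ by $s'$. Label $U$ by the unnamed members of $\Pi(\eta')$ compatible with $s'$, using all of them, which (C3) allows. At least $|D|/2-1$ tokens remain. Distribute them evenly over all unnamed members, so that each receives at least $\lfloor|D|/c\rfloor\ge4\kappa+4$. Take the standard network on all agents except $a$. Then join $a$ to $U$ and to the named agents with compatible labels. So $a$ keeps its friends, and (C1) and (C2) hold. Each member of $U$ already had at least $\kappa$ friends labelled $s'$, and it now has at most $|D|/4+\kappa+1\le|D|/2$ friends in $D$. So (C3) holds.

*The model.* Let $W$ be the set of all charts, for all finite $\sigma$-plays. Each has its own network, and variables are interpreted by the labels. Put $w\sim_av$ iff the labels of $a$ in $w$ and $v$ have the same $\mathsf K$-boxes and, if $r=1$, $a$ has the same friends in both. This model has sight $r$ and finitely many agents. The labelling by types is coherent and agrees with the valuation.

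For fulfilment, take a chart for $\eta$ and an agent $a$ whose label omits $[\pi]\psi\in\Sigma$. Some continuation of $\eta$ without $\mathsf K$-moves ends at that label. Let Spoiler set the task there and wait. We trace Builder's $\mathsf F$-moves by (C2), her $\mathsf A$-moves by choosing an agent with the new label, and her $\mathsf K$-moves by the extension step. This gives the required path. By Lemma 1, $\varphi$ is true at any agent labelled $s_0$.

For the plain game, take $D$ countably infinite, unless the supports are empty. Read every lower bound on a number of tokens as "infinitely many", and every upper bound as "omitting infinitely many members of $D$". Even distribution then means a partition into infinite sets. The construction is otherwise the same, and (C1) replaces Lemma 5. ∎

**Theorem 3.** *For $r\in\{0,1\}$, satisfiability in $\mathbb M_r$ and in $\mathbb M_r^{\rm fin}$ is EXPTIME-complete.*

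*Proof.* The arena has exponential size and $|Q|=2$, so Lemmas 4 and 6 give the upper bound. Two-agent S5 with common knowledge is EXPTIME-hard [13]. Translate its variables $p$ by $@_{n_1}p$, its knowledge operators by $[\mathsf A;n_i?;\mathsf K]$, and common knowledge by $[(\mathsf A;(n_1\lor n_2)?;\mathsf K)^*]$. Add the conjunct $\neg@_{n_1}n_2$. This preserves and reflects satisfiability, because a model with two agents and no friendships has every sight. ∎

## 6 Undecidability for Every Other Sight

From sight 2 on, two observers can see the same row of cells while each sees different data attached to it. Alternating between them passes information from state to state, an idea familiar from the lower bounds of Halpern and Vardi [14].

We use two problems about a finite set of tiles with horizontal and vertical matching relations. The existence of a tiling of $\mathbb N\times\mathbb N$ in which a given tile $t^\circ$ occurs infinitely often in the first column is $\Sigma^1_1$-complete [15]. The existence of a tiling of some finite torus is $\Sigma^0_1$-complete [12].

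**Theorem 4.** *Let $2\le r<\infty$. Satisfiability in $\mathbb M_r$ is $\Sigma^1_1$-complete, and satisfiability in $\mathbb M_r^{\rm fin}$ is $\Sigma^0_1$-complete.*

*Proof.* For $i=1,2$, take a *chain* of nominals $n_i^0,\ldots,n_i^{r-2}$. Call $n_i:=n_i^0$ the *observer* and $h_i:=n_i^{r-2}$ the *hub*. Take further nominals $o,c_0,c_1,c_2$, and $e_{t,i}$ for each tile $t$. Define
$$\mathit{cell}:=\langle\mathsf F\rangle h_1\land\langle\mathsf F\rangle h_2,\qquad\mathit{col}_j:=\langle\mathsf F\rangle c_j,\qquad\mathit{row}_i(t):=\langle\mathsf F\rangle(\langle\mathsf F\rangle h_i\land\langle\mathsf F\rangle e_{t,i}),$$
$$\mathit{flag}_1:=@_op,\qquad\mathit{flag}_2:=\neg@_op,\qquad\gamma:=\big(\mathsf A;((\mathit{flag}_1\land n_1)\lor(\mathit{flag}_2\land n_2))?;\mathsf K\big)^*.$$
Successors of cells are defined by colours, as in Theorem 2. One step of $\gamma$ leads from a state with flag $i$ to any state that observer $i$ considers possible. Let $\Phi$ say:

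1. Consecutive members of each chain are friends.
2. The agent $o$ is a cell. Every cell has exactly one colour, exactly one tile in each of the two rows, and a successor.
3. In each row, the tile at a cell matches horizontally the tile at each of its successors.
4. If the flag is $i$, then at each cell the tile in row $i$ fits on top of the tile in the other row.
5. $\langle\gamma\rangle\mathit{flag}_2$ and $\langle\gamma\rangle(\mathit{flag}_1\land@_o\mathit{row}_1(t^\circ))$.

Let $\Phi'$ be $\Phi$ without the conjunct $@_o\mathit{row}_1(t^\circ)$. We claim that $[\gamma]\Phi$ is satisfiable in $\mathbb M_r$ iff there is a recurring tiling, and that $[\gamma]\Phi'$ is satisfiable in $\mathbb M_r^{\rm fin}$ iff there is a torus tiling.

*From models to tilings.* Suppose condition 1 holds at $w$, and let $w\sim_{\underline{n}_i}v$. The hub $h_i$ and all its friends are at distance less than $r$ from the observer, so they have the same friends in $v$. Hence every cell of $w$ is a cell of $v$, with the same colour and the same tile in row $i$, and its successors remain successors.

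Choose an infinite path of successors from $\underline o$ in the initial state. It is then such a path in every $\gamma$-reachable state. The *current row* of a state with flag $i$ is its row $i$ along this path. A step of $\gamma$ that keeps the flag keeps the current row. By condition 4, a step that changes the flag produces a current row that fits on top of the previous one. By condition 5, some infinite sequence of steps changes the flag infinitely often, and infinitely often has a current row starting with $t^\circ$. Its successive current rows form a recurring tiling.

If $A$ is finite and $[\gamma]\Phi'$ holds, choose instead a path that runs round a cycle of successors. All current rows then have a common period. Two of them coincide, and the rows between them tile a torus.

*From tilings to models.* Given a recurring tiling, take cells $x_j$ for $j\in\mathbb N$, with $\underline o=x_0$. Take agents $y_{j,1}$ and $y_{j,2}$ for each $j$, and a separate agent for each remaining nominal. Every state has the following friendships:

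- consecutive members of each chain are friends;
- $x_j$ is a friend of $x_{j+1}$, of $c_{j\bmod3}$ and of both hubs;
- $y_{j,i}$ is a friend of $x_j$ and of $h_i$.

The only other friendships join $y_{j,i}$ to $e_{t,i}$, where $t$ is the tile that the state holds at position $j$ of row $i$.

The states are $w_1,w_2,\ldots$, and their flags $i(k)$ alternate. State $w_k$ holds row $k$ of the tiling as its row $i(k)$, and row $k-1$ of the tiling as its other row. We choose the alternation so that infinitely many rows $k$ with $i(k)=1$ start with $t^\circ$. The non-trivial classes of observer $i$ are the pairs $\{w_k,w_{k+1}\}$ with $i(k)=i$. Every other agent has the identity relation.

The agents at distance less than $r$ from observer $i$ are the members of its chain and the friends of its hub. Two states in one of its classes differ only in friendships between agents $y_{j,i'}$ and $e_{t,i'}$ with $i'\ne i$, and none of these agents is that close. So the model has sight $r$, and $\Phi$ holds everywhere. Given a torus tiling, unfold it vertically and let $j$ range over $\mathbb Z_\ell$, where $\ell$ is a multiple of 3 and of the width. The same construction gives a model of $[\gamma]\Phi'$ with finitely many agents.

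*Upper bounds.* By the Löwenheim–Skolem theorem, a satisfiable formula has a countable model. By Lemma 1, satisfiability therefore asserts the existence of a countable model and a labelling with arithmetical properties, which is $\Sigma^1_1$.

If $A$ is finite, identify states that have the same network and the same function $a\mapsto\mathrm{tp}(w,a)$. Relate two of the resulting states for $a$ if the types of $a$ have the same $\mathsf K$-boxes, and the agents at distance less than $r$ from $a$ are the same and have the same friends. This is an equivalence relation that contains the image of $\sim_a$. The labelling by types remains coherent and fulfilling, so we obtain a finite model of sight $r$. Hence satisfiability in $\mathbb M_r^{\rm fin}$ is recursively enumerable. ∎

Theorems 1–4 establish Table 1. The recursion axioms of [9] effectively translate each formula with the dynamic operators of [20] into an equivalent formula of $\mathcal L$. So we also obtain the following, where the sight is that of the model before any update.

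**Corollary 1.** *Let $r\in\mathbb N\cup\{\infty\}$. For $\mathcal L$, with or without dynamic operators, the following are equivalent:*

1. *$r\in\{0,1,\infty\}$.*
2. *The set of formulas valid in $\mathbb M_r$ is decidable.*
3. *The set of formulas valid in $\mathbb M_r$ is recursively enumerable.*
4. *The set of formulas valid in $\mathbb M_r^{\rm fin}$ is decidable.*
5. *The set of formulas valid in $\mathbb M_r^{\rm fin}$ is recursively enumerable.*

## 7 Extension to First-order Modal Logic over Finite Domains

Consider first-order formulas without equality, constants or function symbols, extended by operators $[\pi]$. Programs are built from atomic programs, their converses and tests. A formula is *monodic* if every subformula $[\pi]\psi$ has at most one free variable, counting those in tests. A model is a Kripke frame with a first-order structure at each world, all on one domain $D$.

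For a monodic sentence $\varphi$, let $\Sigma$ be the Fischer–Ladner closure of $[\top?]\bot$ and the subformulas of $\varphi$ with at most one free variable. We identify formulas that differ by a renaming of variables. The *surrogate* $\bar\chi$ of a formula $\chi$ replaces each outermost modal subformula by its own new unary predicate, or by its own propositional letter if that subformula is closed. A set $X$ of types is *finitely realizable* if there is a finite structure $\mathfrak B_X$ such that $X$ consists exactly of the sets $\{\chi\in\Sigma\mid\mathfrak B_X\models\bar\chi[b]\}$ for $b\in\mathfrak B_X$.

**Theorem 5.** *Take any class of monodic sentences for which finite realizability is decidable. Then satisfiability over finite domains is decidable for that class. Moreover, a sentence satisfiable over a finite domain has a model in which the frame is also finite.*

*Proof.* Let $Q$ be the set of types. The places are the pairs $(X,t)$ with $X$ finitely realizable and $t\in X$. Supports, types and $\approx$ are as in Section 4. Let $\rho$ be an atomic program or a converse, and let $\rho^-$ be its converse. Call a pair $(u,u')$ of types *$\rho$-suitable* if $[\rho]\psi\in u$ implies $\psi\in u'$, and $[\rho^-]\psi\in u'$ implies $\psi\in u$. There is a $\rho$-move from $(X,t)$ to $(X',t')$ for each transfer that contains $(t,t')$ and consists of $\rho$-suitable pairs. We show that $\varphi$ has a model with a finite domain iff Builder wins the tame game from a place whose type contains $\varphi$. Lemma 4 then gives decidability.

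Given such a model, Builder follows it. She represents an individual $d$ at a world $w$ by the set of all types realized at $w$, together with the type of $d$. For a step from $w$ to $v$, her transfer pairs the type of each individual at $w$ with its type at $v$. The individuals are the tokens, so Lemma 2 gives tameness.

Conversely, apply Lemma 5 to a finite-memory winning strategy, with $c=|Q|$ and with $L$ at least $|Q|$ and at least the size of each chosen $\mathfrak B_X$. Let $D$ be the resulting finite set of tokens. The worlds are the placements $\alpha:D\to Q$, defined as in Theorem 1. Put $\alpha\,\rho\,\beta$ iff $(\alpha(d),\beta(d))$ is $\rho$-suitable for every $d$. For each fixed $d$, the labelling $\alpha\mapsto\alpha(d)$ is coherent, and it is fulfilling by $(*)$.

Let $\alpha$ have range $X$. Every member of $X$ holds at least $L$ tokens, so there is a surjection $f:D\to\mathfrak B_X$ such that $f(d)$ realizes $\alpha(d)$. Pull all predicates back along $f$ to obtain the structure at $\alpha$. As there is no equality, $f$ preserves and reflects first-order formulas. So $\bar\chi$ holds of $d$ at $\alpha$ iff $\chi\in\alpha(d)$, for all $\chi\in\Sigma$.

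We now show by induction on length that each subformula of a member of $\Sigma$ is equivalent to its surrogate at every world. Only the case $[\pi]\psi$ needs an argument. By monodicity, this formula, $\psi$ and the tests of $\pi$ belong to $\Sigma$. By the induction hypothesis, $\psi$ and the tests hold of $d$ at $\beta$ exactly when they belong to $\beta(d)$. So by the first part of Lemma 1, $[\pi]\psi$ holds of $d$ at $\alpha$ iff it belongs to $\alpha(d)$. Hence $\varphi$ is true at the initial placement. ∎

**Corollary 2.** *Satisfiability over finite domains is decidable for the monadic, two-variable and guarded monodic fragments, without equality, of the following first-order logics: PDL with converse, K4, S4, and multi-agent S5 with common knowledge. In particular, the logics of the finite product frames for $\mathrm{PDL}\times\mathrm{S5}$, $\mathrm{K4}\times\mathrm{S5}$ and $\mathrm{S4}\times\mathrm{S5}$ are decidable.*

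*Proof.* Let $\bar t(x)$ be the conjunction of the surrogates of the members of $t$ and the negated surrogates of the other members of $\Sigma$. A set $X$ is finitely realizable iff
$$\forall x\bigvee_{t\in X}\bar t(x)\ \land\ \bigwedge_{t\in X}\exists x\,\bar t(x)$$
has a finite model. This sentence lies in the corresponding classical fragment, each of which is decidable and has the finite model property (see [8, 10]). Transitive relations, preorders and equivalence relations are exactly the interpretations of $\rho;\rho^*$, $\rho^*$ and $(\rho\cup\rho^-)^*$, and common knowledge is the iteration of a union. The product logics correspond to the one-variable fragments [8]. ∎

## 8 Further Directions

We have determined for which sights the full logic of friendship is axiomatizable, over all networks and over finite ones. Several questions remain.

1. Our positive results give algorithms. Are there natural Hilbert systems or tree sequent calculi for $\mathbb M_1^{\rm fin}$ and $\mathbb M_\infty^{\rm fin}$?
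2. Theorem 4 uses iteration. What is the complexity of the static fragment for $2\le r<\infty$?
3. The class $\bigcap_{r<\infty}\mathbb M_r$, in which agents know their own connected component, is larger than $\mathbb M_\infty$. Is its logic decidable?
4. Do Theorems 1 and 5 extend from PDL to the modal $\mu$-calculus?

## References

1. A. Artale, C. Lutz, D. Toman. A description logic of change. *IJCAI*, 2007.
2. P. Balbiani, S. Fernández González. Indexed frames and hybrid logics. *Advances in Modal Logic* 13, 2020.
3. A. Baltag, Z. Christoff, R. K. Rendsvig, S. Smets. Dynamic epistemic logics of diffusion and prediction in social networks. *Studia Logica* 107, 2019.
4. N. Bertrand, M. Dewaskar, B. Genest, H. Gimbert, A. A. Godbole. Controlling a population. *Logical Methods in Computer Science* 15(3), 2019.
5. A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *Journal of the ACM* 28, 1981.
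6. E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM Journal on Computing* 29, 1999.
7. M. J. Fischer, R. E. Ladner. Propositional dynamic logic of regular programs. *Journal of Computer and System Sciences* 18, 1979.
8. D. M. Gabbay, A. Kurucz, F. Wolter, M. Zakharyaschev. *Many-Dimensional Modal Logics: Theory and Applications*. Elsevier, 2003.
9. P. Girard, J. Seligman, F. Liu. General dynamic dynamic logic. *Advances in Modal Logic* 9, 2012.
10. E. Grädel. On the restraining power of guards. *Journal of Symbolic Logic* 64, 1999.
11. E. Grädel, W. Thomas, T. Wilke (eds.). *Automata, Logics, and Infinite Games*. LNCS 2500, 2002.
12. Yu. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Mathematical Journal* 13, 1972.
13. J. Y. Halpern, Y. Moses. A guide to completeness and complexity for modal logics of knowledge and belief. *Artificial Intelligence* 54, 1992.
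14. J. Y. Halpern, M. Y. Vardi. The complexity of reasoning about knowledge and time. I. Lower bounds. *Journal of Computer and System Sciences* 38, 1989.
15. D. Harel. Recurring dominoes: making the highly undecidable highly understandable. *Annals of Discrete Mathematics* 24, 1985.
16. I. Hodkinson, F. Wolter, M. Zakharyaschev. Decidable fragments of first-order temporal logics. *Annals of Pure and Applied Logic* 106, 2000.
17. K. Sano. Axiomatizing hybrid products. *Journal of Applied Logic* 8, 2010.
18. K. Sano. Axiomatizing epistemic logic of friendship via tree sequent calculus. *LORI VI*, 2017. arXiv:1704.07149.
19. J. Seligman, F. Liu, P. Girard. Logic in the community. *ICLA*, 2011.
20. J. Seligman, F. Liu, P. Girard. Facebook and the epistemic logic of friendship. *TARK*, 2013. arXiv:1310.6440.
21. H. Sturm, F. Wolter, M. Zakharyaschev. Monodic epistemic predicate logic. *JELIA*, 2000.
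22. F. Wolter, M. Zakharyaschev. Decidable fragments of first-order modal logics. *Journal of Symbolic Logic* 66, 2001.
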